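\documentclass[onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Secondary triangles and the clustering spectrum of scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Preferential attachment with triad formation, the Holme-Kim model, is a
standard way to grow clustered scale-free networks. With $m$ links per node
and triad probability $p$, mean-field theory gives $C(k)\approx A_0/k$ for the
clustering at degree $k$, where $A_0=4(m-1)p/m$. We prove that the exponent is
correct up to the largest hub, but that $A_0$ is too small whenever $m\ge3$
and $p>0$, because existing triangles generate new ones. Including this
feedback, we enclose the amplitude between explicit bounds that differ by less
than 2\% for all $m$ and $p$. For $m=5$, $p=1$ they are $5.46$ and $5.50$,
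against $A_0=3.2$ and a published fit of $5.28$. For $p=1$ and $m\to\infty$
both tend to $14$, while $A_0$ tends to $4$. We also prove, for individual
hubs, the transition to degree-independent clustering at small $p$.
\end{abstract}

\maketitle

Networks as different as the Internet, collaboration graphs and the metabolism
of a cell combine a broad degree distribution with an abundance of
triangles~\cite{review,ws}. If node $i$ has degree $k_i$ and belongs to $n_i$
triangles, its clustering coefficient is $C_i=2n_i/[k_i(k_i-1)]$. The average
of $C_i$ over the nodes of degree $k$ is the clustering spectrum $C(k)$.
Measured spectra often decay roughly as $1/k$~\cite{ravasz}.

Growth by preferential attachment (PA)~\cite{ba} accounts for the degrees, but
its clustering vanishes as the number $N$ of nodes increases~\cite{klemm}.
Holme and Kim~\cite{hk} therefore added triad formation (TF): with probability
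$p$, a link of the new node goes to a neighbor of the latest PA target.
Szab\'o, Alava and Kert\'esz~\cite{sak} treated this model by a mean-field
rate equation for $n_i$. With the mean number $(m-1)p$ of TF links per node
inserted, their solution reads
\begin{equation}
C(k)\approx\frac{A_0}{k}+\frac{m-1}{8}\,\frac{\ln^2N}{N},
\qquad A_0=\frac{4(m-1)p}{m}.
\label{mf}
\end{equation}
It predicts a transition from the power law to a plateau at
$k^*=32pN/(m\ln^2N)$. They pointed out, and left aside, the {\em secondary
triangles} that appear when two TF targets happen to be linked. For $m=5$ and
$p=1$ their simulation gave the amplitude $5.28$, whereas $A_0=3.2$.

Later work has not, to our knowledge, accounted for these triangles. Barrat
and Pastor-Satorras~\cite{bps} supplied the boundary condition of the rate
equation and an equation for the degrees of the neighbors, still at the
mean-field level. Oliveira, Ribeiro and Sanchis~\cite{oliveira} proved, for a
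multigraph variant of the model, that the average clustering stays positive
and that the transitivity is of order $1/\ln N$. The closest rigorous result
on the spectrum is that of Krot and Ostroumova Prokhorenkova~\cite{krot}, for
a class of models introduced in Ref.~\cite{ors}. They determine $C(k)$ for
$k\le N^{1/8-\varepsilon}$ when the degree exponent is 3, and find a $1/k$
tail of the mean-field form. Their hypothesis is that the probability of
joining two given nodes depends, to leading order, only on whether these are
linked. Secondary triangles violate it. Other recent results concern triangle
counts without TF~\cite{dey}, one round of closure applied to a given
graph~\cite{ciri,talukdar}, or edge-disjoint cliques~\cite{mann}, where this
feedback is absent.

Here we include the secondary triangles and derive the spectrum with
controlled errors, for every $m$ and $p$ and up to the maximum degree. The
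resulting hierarchy of rate equations does not close. We show, however, that
after three equations the remainder is positive and small, which gives two
nearly coinciding bounds. We first state the results, then prove them, and
finally compare them with Eq.~(\ref{mf}) and with the published fit.

The growth rule is that of Refs.~\cite{hk,sak}. Fix $m\ge2$ and let $G_{m+1}$
be the complete graph on $m+1$ nodes. To obtain $G_{t+1}$ from $G_t$, node
$t+1$ is linked successively to $m$ distinct nodes. The first step is a PA
step. Each later step is, independently, a TF step with probability $p$ and a
PA step otherwise. A PA step selects a node with probability proportional to
its degree in $G_t$. A TF step selects a uniformly random neighbor of the
latest PA target. In both cases nodes already selected are excluded. All
degrees are at least $m$, so a choice is always available.

The results are expressed through
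\begin{equation}
\beta=\frac{2(m-1)p}{m},\qquad
\kappa=\frac{2}{m(m-1)}\sum_{l=2}^{m-1}(m-l)p^l,\qquad
\mu=m\sum_{j\ge m}\frac1{j^2}-1,
\label{par}
\end{equation}
which satisfy $0\le\kappa\le(1-2/m)p^2\le\beta$ and $0<\mu<1/m$. Define
\begin{equation}
A_\pm=\frac{A_0}{2-\kappa}\left[2+(m-1)\mu\kappa
+\frac{(m-1)(1-\mu)\kappa^2}{mL_\pm}\right],
\label{amp}
\end{equation}
where
\begin{equation}
L_-=3-2\kappa+\frac{\kappa}{m},\qquad L_+=L_--\omega,\qquad
\omega=\frac{m+\beta-\kappa}{m(m+1)}.
\label{L}
\end{equation}
We shall prove three statements. In the first two, $p\in(0,1]$ and
$\varepsilon>0$ are fixed, and $B,c>0$ depend only on $m$, $p$ and
$\varepsilon$.

i) {\em For every node $i$ and every $K\ge1$,}
\begin{equation}
\Prob\big(\text{at some time } k_i\ge K \text{ and }
k_iC_i\notin[A_--\varepsilon,A_++\varepsilon]\big)\le Be^{-K^c}.
\label{main}
\end{equation}

ii) {\em For every $N$ and $K$, with probability at least $1-Be^{-K^c}$, the
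spectrum of $G_N$ satisfies}
\begin{equation}
A_--\varepsilon\le kC(k)\le A_++\varepsilon
\label{spec}
\end{equation}
{\em simultaneously for all degrees $k\ge K$ that occur in $G_N$.}

iii) {\em Let $N\to\infty$, and let $p$ and $i\le N$ depend on $N$ in such a
way that $p\to0$ and $\Lambda=p\sqrt{N/i}+(\ln^2N)/i\to\infty$. Then}
\begin{equation}
C_i=[1+o_P(1)]\,\frac{m-1}{8}\,\frac{\ln^2N}{N}\left(1+\frac{k^*}{k_i}\right),
\qquad k^*=\frac{32pN}{m\ln^2N}.
\label{cross}
\end{equation}
Here $o_P(1)$ tends to zero in probability, and $O_P(1)$ will mean bounded in
probability. The condition on $\Lambda$ says that the predicted number of
triangles at $i$ diverges.

The interval in i) and ii) is narrow. For $m=2$ we have $\kappa=0$ and
$A_\pm=A_0$. For $m\ge3$ and $p>0$ we have $\kappa>0$, so $A_->A_0$. In that
case $\kappa\le1-2/m$ and $\omega\le(m+2)/[m(m+1)]$ give
$L_-\ge1+5/m-2/m^2\ge1+4/m$, $L_+\ge1+3/m$ and $(m-1)\omega\le1$. Hence
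\begin{equation}
\frac{A_+}{A_-}-1\le\frac{(m-1)\omega\kappa^2}{2mL_-L_+}
\le\frac{(m-2)^2p^4}{2m(m+3)(m+4)}<\frac1{50}.
\label{width}
\end{equation}
The last step follows from $m(m-9)^2+31m>100$. Note that $L_+>1$ also for
$m=2$.

The derivation starts from a single time step. From now on $B$ and $c$ are
positive constants that may change from line to line. Up to Eq.~(\ref{rho})
they depend on $m$ only, as do the constants in $O(\cdot)$. Let $\Omega_v$ be
the set of neighbors of $v$, and let $d(H)=\sum_{v\in H}k_v$. The total degree
of $G_t$ is $D=2mt-m(m+1)$. Write $\E_t$ for the mean given $G_t$, and
$\Delta$ for the increment from $t$ to $t+1$. Let $\xi_v$ be 1 if the new node
links to $v$ and 0 otherwise. Put $\pi_v=\E_t\xi_v$, and
$\pi_{uw}=\E_t\xi_u\xi_w$ for $u\ne w$.

The types of the $m$ steps can be drawn in advance. They divide the links into
{\em runs}. A run consists of a PA step, whose target we call the {\em root},
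and the TF steps that follow it. For a given run let $U$ be the set of nodes
selected in earlier runs. Since $d(U)\le(m-1)t$,
\begin{equation}
D-d(U)\ge(m+1)(t-m)\ge t.
\label{den}
\end{equation}
Given $U$, the probability that the root is $x\notin U$ and that $j$ specified
TF steps of the run end at specified distinct nodes of $\Omega_x\setminus U$
is
\begin{equation}
\frac{k_x}{D-d(U)}\prod_{l=0}^{j-1}\frac1{|\Omega_x\setminus U|-l}.
\label{run}
\end{equation}
Only $j=0,1,2$ will be needed.

The exclusion of $U$ has little effect if no neighborhood carries a finite
share of the total degree. We therefore show first that
\begin{equation}
\delta_t=\frac1t\max_v\,[k_v+d(\Omega_v)]
\qquad\text{obeys}\qquad
\Prob(\delta_t>Bt^{-c})\le Be^{-t^c}.
\label{delta}
\end{equation}
In any case $1/t\le\delta_t\le2m$. For $y>0$ let $H=\{v:k_v>y\}$. Suppose the
root $x$ has $h$ neighbors in $H$ and $g$ neighbors in $U\setminus H$. A given
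TF step then ends in $H$ with probability at most $h/(k_x-g)\le(h+g)/k_x$,
because excluding members of $H$ can only lower this probability. The sum of
$h+g$ over all $x$ is $d(H)+d(U\setminus H)\le d(H)+my$. By Eqs.~(\ref{den})
and (\ref{run}), each of the $m$ links, of either type, thus ends in $H$ with
probability at most $[d(H)+my]/[(m+1)(t-m)]$. Therefore
\begin{equation}
\sum_{v:\,k_v>y}\pi_v\le\frac{m\,[d(H)+my]}{(m+1)(t-m)}.
\label{top}
\end{equation}
Set $\eta=1/[2m(m+1)]$ and $Z_t=\sum_vk_v^{1+\eta}$. We multiply
Eq.~(\ref{top}) by $(1+\eta)\eta y^{\eta-1}$, integrate over $0<y<k_{\max}$
and use $k_{\max}^{1+\eta}\le Z_t$. This gives
\begin{equation}
\E_t\Delta Z\le B+(1+\eta)\sum_v\pi_vk_v^\eta
\le B+\frac{\vartheta Z_t}{t-m},\qquad
\vartheta=\frac{m(1+\eta+m\eta)}{m+1}=\frac{2m+1}{2m+2}.
\end{equation}
Divide $Z_t$ by $\prod_{s=m+1}^{t-1}[1+\vartheta/(s-m)]$, which is of order
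$t^\vartheta$. The quotient is at most $Bt^{1-\vartheta}$ plus a martingale of
mean zero with increments $O(t^{\eta-\vartheta})$. These are square summable,
since $\vartheta-\eta\ge3/4$. Taking the mean, and applying the
Azuma-Hoeffding inequality, we obtain
\begin{equation}
\E Z_t\le Bt,\qquad \Prob(Z_t>Bt)\le Be^{-t^c}.
\label{Z}
\end{equation}
If $Z_t\le Bt$, H\"older's inequality gives
$t\delta_t\le(k_{\max}+1)^{\eta/(1+\eta)}Z_t^{1/(1+\eta)}
\le Bt^{1-\eta^2/(1+\eta)^2}$. This proves Eq.~(\ref{delta}).

The attachment probabilities now follow by comparing Eq.~(\ref{run}) with its
ideal value, in which $D-d(U)$ is replaced by $2mt$ and
$|\Omega_x\setminus U|$ by $k_x$. Since $|U|+1+j\le m$, every factor
$|\Omega_x\setminus U|-l$ is at least $k_x-m+2\ge2k_x/m$. So Eq.~(\ref{run})
never exceeds $B$ times the ideal value. Summing over the root shows that,
given $U$, each link ends at a given node $v$ with probability at most
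$Bk_v/t$. It follows that $U$ meets $\Omega_x\cup\{x\}$ with probability
$O(\delta_t)$. Otherwise $|\Omega_x\setminus U|=k_x$, and always
$d(U)\le mt\delta_t$. After averaging over $U$, the probability of the event
in Eq.~(\ref{run}) is therefore its ideal value times $1+O(\delta_t)$. The
ideal probability that a link ends at $v$ is $k_v/(2mt)$ for both types of
step, so
\begin{equation}
\pi_v=\frac{k_v}{2t}\,[1+O(\delta_t)].
\label{one}
\end{equation}

Two nodes $u$ and $w$ can be selected together in four ways, of which the
first three correspond to those of Ref.~\cite{sak}. (I): $u$ is a root and $w$
is one of its TF targets. (II): the same with $u$ and $w$ exchanged. (III):
they belong to different runs. (IV): both are TF targets of one root $x$.

If $u$ and $w$ are linked, each TF step contributes the ideal probability
$1/(2mt)$ to (I) and the same to (II). On average there are $(m-1)p$ such
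steps. In (IV), each ordered pair of TF steps within a run contributes
$1/[2mt(k_x-1)]$ for every common neighbor $x$. The two ends of a stretch of
$l$ steps form such a pair if all $l$ steps are TF steps. The mean number of
ordered pairs is thus $2\sum_{l=2}^{m-1}(m-l)p^l=m(m-1)\kappa$. For (III), the
conditional bound $Bk_v/t$ gives at most $Bk_uk_w/t^2$, whatever the step
types. With probability $1-O(p)$ all steps are PA steps. Each of the $m(m-1)$
ordered pairs of steps then contributes $k_uk_w(2mt)^{-2}[1+O(\delta_t)]$.
Altogether,
\begin{equation}
\pi_{uw}=\frac{\rho_{uw}}{2t}\,[1+O(\delta_t)]
+\frac{m-1}{4m}\,\frac{k_uk_w}{t^2}\,[1+O(\delta_t+p)],
\label{two}
\end{equation}
where, with $e_{uw}$ the adjacency matrix,
\begin{equation}
\rho_{uw}=\beta e_{uw}+\gamma\sum_{x\in\Omega_u\cap\Omega_w}\frac1{k_x-1},
\qquad\gamma=(m-1)\kappa.
\label{rho}
\end{equation}
The sum over $x$ is the term absent from Refs.~\cite{sak,krot}.

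Next we need a rule that turns a rate equation into a statement about a single
realization. Fix a node $i$ and write $k=k_i$, $n=n_i$ and $\Omega=\Omega_i$.
For a function $X$ of $G_t$ and $i$, put $\dot X=2t\,\E_t\Delta X$. We write
$X\preceq bk$ if for every $\varepsilon>0$ there are $B$ and $c$, independent
of $i$ and $K$, such that
\begin{equation}
\Prob\big(\text{at some time } k\ge K\text{ and } X>(b+\varepsilon)k\big)
\le Be^{-K^c}.
\end{equation}
The reverse relation $\succeq$ is defined through $-X$, and $X\simeq bk$ means
that both hold. These relations can be added and multiplied by positive
numbers. Since $k\ge K$ requires $t>K$, Eq.~(\ref{delta}) gives
$\delta_tk\simeq0$. Call $X$ {\em regular} if
\begin{equation}
|X|\le Bk,\qquad
|\Delta X|\le B\Big(\xi_i+\sum_{w\in\Omega}\frac{\xi_w}{k_w}\Big).
\label{reg}
\end{equation}
The rule is that, for regular $X$ and $\lambda\ge0$,
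\begin{equation}
\dot X+\lambda X\preceq bk\qquad\Longrightarrow\qquad
X\preceq\frac{b}{1+\lambda}\,k .
\label{rule}
\end{equation}
Applied to $-X$, it gives the same implication for $\succeq$.

We prove Eq.~(\ref{rule}) with an exponential supermartingale, a standard tool
of drift analysis~\cite{hajek}. Take $0<\varepsilon<1$ and
$Y=X-[b/(1+\lambda)+\varepsilon]k$. By Eq.~(\ref{one}), $\dot k\simeq k$, so
$\dot Y+\lambda Y\preceq-\varepsilon k$. By Eqs.~(\ref{one}) and (\ref{reg}),
a single constant $B_1\ge1$ bounds $|Y|/k$, $|\Delta Y|$, $|\dot Y|/k$ and
$2t\,\E_t(\Delta Y)^2/k$. Put $\theta=\varepsilon/(2B_1)$ and
$K_0=\lfloor\theta K\rfloor$. We may assume that $K$ is large enough for
$K_0\ge m$. Call a time good if $\dot Y+\lambda Y\le-\varepsilon k/2$. Except
with probability $Be^{-K^c}$, all times with $k\ge K_0$ are good.

For $\Phi=e^{\theta Y}$, the inequality $e^z\le1+z+z^2$ for $|z|\le1$ gives
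\begin{equation}
\dot\Phi\le\Phi\,(\theta\dot Y+\theta^2B_1k).
\end{equation}
At a good time with $Y\ge0$ the right side is at most zero. For $Y<0$ it is at
most $k$, and the first PA step alone ensures $k\le m\dot k$. Thus $\Phi-mk$
is a supermartingale while the times are good. Start it when $k$ reaches
$K_0$, at which time $\Phi\le e^{\theta\varepsilon K/2}$. Stop it as soon as
the time is not good, or $k=2K$, or $Y\ge\varepsilon K$. By optional stopping,
the last alternative has probability at most
$e^{-\theta\varepsilon K}(e^{\theta\varepsilon K/2}+2mK)$. Hence, except with
probability $Be^{-K^c}$, we have $X\le[b/(1+\lambda)+2\varepsilon]k$ whenever
$K\le k<2K$. Summing over $K,2K,4K,\dots$ proves Eq.~(\ref{rule}).

As a first application, let $V_j$ be the number of neighbors of $i$ that have
degree $j$. It is regular for each fixed $j$. Up to $O(\delta_tk)$,
Eq.~(\ref{one}) gives $\dot V_m=k-mV_m$, and
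$\dot V_j=(j-1)V_{j-1}-jV_j$ for $j>m$. Induction with Eq.~(\ref{rule}) yields
$V_j\simeq mk/[j(j+1)]$. Degrees above $J$ contribute at most $k/J$ to the
following sums, so
\begin{equation}
V=\sum_{w\in\Omega}\frac1{k_w}\simeq\mu k,\qquad
V'=\sum_{w\in\Omega}\frac1{k_w+1}\simeq\Big(\frac1m-\mu\Big)k.
\label{V}
\end{equation}
Here we used $\sum_{j\ge m}m/[j^2(j+1)]=\mu$ and
$\sum_{j\ge m}m(2j+1)/[j^2(j+1)^2]=1/m$.

We can now write the rate equations for the triangles. Let $(u,w)$ run over
the ordered pairs of linked nodes in $\Omega$, and define the weighted
triangle counts
\begin{equation}
S=\sum_{(u,w)}\frac1{k_u-1},\qquad
T=\sum_{(u,w)}\frac1{(k_u-1)k_w},\qquad
T'=\sum_{(u,w)}\frac1{(k_u-1)(k_w+1)}.
\end{equation}
A node $u$ occurs in at most $k_u-1$ pairs in either position, so
$T'\le T\le S\le k$. Raising $k_u$ by one changes each term that contains it
by $O(k_u^{-2})$, and a link to $i$ creates at most $m-1$ triangles at $i$.
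Therefore $n$, $S$ and $T$ are regular. From Eq.~(\ref{rho}),
\begin{equation}
\sum_{w\in\Omega}\rho_{iw}=\beta k+\gamma S,\qquad
\sum_{w\in\Omega}\frac{\rho_{iw}}{k_w}=\beta V+\gamma T,\qquad
\sum_{w\in\Omega}\frac{\rho_{iw}}{k_w+1}=\beta V'+\gamma T'.
\label{sums}
\end{equation}
Up to errors $O(\delta_tk)$, the rate equations are
\begin{align}
\dot n&=\beta k+\gamma S,\label{ndot}\\
\dot S&=-S+\frac{\beta k+\gamma S}{m-1}+\beta V+\gamma T,\label{Sdot}\\
\dot T&=-T-T'+\sum_{(u,w)}\frac{\rho_{uw}}{k_u(k_u-1)k_w(k_w+1)}
+\frac{\beta V'+\gamma T'}{m-1}+\frac{\beta V+\gamma T}{m}.\label{Tdot}
\end{align}

The terms written with $\beta$ and $\gamma$ describe new triangles. When the
new node links to both $i$ and $w\in\Omega$, it has degree $m$, and $w$
acquires degree $k_w+1$. This raises $n$ by one and creates two ordered pairs.
They add $1/(m-1)+1/k_w$ to $S$, and $1/[(m-1)(k_w+1)]+1/(mk_w)$ to $T$.
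Multiplying by $2t\pi_{iw}$ and using Eq.~(\ref{sums}) gives the stated terms.
Mechanism (III) contributes only $O(k\,d(\Omega)/t)=O(\delta_tk)$.

The other terms describe the aging of existing pairs. By Eq.~(\ref{one}),
$k_u$ increases at rate $k_u$, and
\begin{equation}
k_u\Big(\frac1{k_u}-\frac1{k_u-1}\Big)=-\frac1{k_u-1}.
\end{equation}
The weight with which a triangle produces further triangles thus decays at
unit rate, whatever the degree. This gives the terms $-S$ and $-T$. Raising
$k_w$ gives $-T'$ in the same way. The sum in Eq.~(\ref{Tdot}) is the product
of the two differences, which enters when $u$ and $w$ are selected together.
Mechanism (III) changes it by only $O(T/t)$.

This sum would lead on to larger subgraphs, but it can be bounded. Expressing
$T'$ through $T$, we bring Eq.~(\ref{Tdot}) to the form
\begin{equation}
\dot T+(L_--1)T=\beta\Big(\frac{V'}{m-1}+\frac Vm\Big)+R+O(\delta_tk),\qquad
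R=\sum_{(u,w)}\frac{1-\kappa+\rho_{uw}/k_u}{(k_u-1)k_w(k_w+1)}.
\label{TR}
\end{equation}
The nodes $u$ and $w$ have at most $k_u-1$ common neighbors, each of degree at
least $m$. Hence $\rho_{uw}\le\beta+\kappa(k_u-1)$, and the numerator in $R$
lies between $0$ and $1+(\beta-\kappa)/m$. As $k_w\ge m$, in every realization
\begin{equation}
0\le R\le\omega T.
\label{R}
\end{equation}
By Eq.~(\ref{V}), the first term on the right of Eq.~(\ref{TR}) is
$\simeq\beta(1-\mu)k/[m(m-1)]$. We apply Eq.~(\ref{rule}) with
$\lambda=L_--1$ for a lower bound and with $\lambda=L_+-1$ for an upper bound:
\begin{equation}
\tau_-k\preceq T\preceq\tau_+k,\qquad
\tau_\pm=\frac{\beta(1-\mu)}{m(m-1)L_\pm}.
\end{equation}
Equation~(\ref{Sdot}), with $\lambda=1-\kappa$, then confines $S/k$ in the
same sense between the two values
$s_\pm=[\beta/(m-1)+\beta\mu+\gamma\tau_\pm]/(2-\kappa)$. Finally,
Eq.~(\ref{ndot}), with $\lambda=0$, confines $n/k$ between
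\begin{equation}
\beta+\gamma s_\pm=\frac{2\beta+\beta\gamma\mu+\gamma^2\tau_\pm}{2-\kappa}
=\frac{A_\pm}{2}.
\end{equation}
Since $k_iC_i=2n/k+O(1/k)$, this proves i).

To pass to the spectrum, we must exclude that exceptional nodes dominate a
degree class. We may assume that $N$ is large and $K\le N$. Call a node of
$G_N$ exceptional if $k_iC_i$ is farther than $\varepsilon/2$ from
$[A_-,A_+]$. By i), the mean number of exceptional nodes of degree $k$ is at
most $BNe^{-k^{c_1}}$ for some $c_1>0$. For $k\ge k_1=(2\ln N)^{1/c_1}$ this
is at most $Be^{-k^{c_1}/2}$. With the probability required in ii), there are
then no exceptional nodes of degree at least $\max(K,k_1)$. For $K\le k<k_1$,
Markov's inequality and a sum over $k$ show that, with such a probability,
there are fewer than $Nk^{-4}$ in each class. We check next that each of these
classes has $N_k\ge Nk^{-3}$ members. As $k_iC_i$ is bounded, the exceptional
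nodes then shift $kC(k)$ by $O(1/k)$, and ii) follows.

The bound on $N_k$ comes from the usual degree distribution of
PA~\cite{brst}, $P_j=2m(m+1)/[j(j+1)(j+2)]\ge4j^{-3}$ for $j\ge m$, which we
verify for the present rule. Fix $m\le k<k_1$. Let $\phi_N(j)$ be 1 for $j=k$
and 0 otherwise. For $\sqrt N\le t<N$ define
\begin{equation}
\phi_t(j)=\Big(1-\frac j{2t}\Big)\phi_{t+1}(j)+\frac j{2t}\,\phi_{t+1}(j+1).
\end{equation}
These functions vanish for $j>k$ and take values in $[0,1]$. The quantity
$F_t=\sum_v\phi_t(k_v)-t\sum_jP_j\phi_t(j)$ is initially $O(\sqrt N)$, and
$F_N=N_k-NP_k$. Using $(m+2)P_m=2$ and $(j+2)P_j=(j-1)P_{j-1}$ for $j>m$, we
find
\begin{equation}
\Delta F=\sum_v\Big(\xi_v-\frac{k_v}{2t}\Big)
[\phi_{t+1}(k_v+1)-\phi_{t+1}(k_v)].
\end{equation}
Thus $|\Delta F|\le2m$ and $\E_t\Delta F=O(\delta_t)$.
Equation~(\ref{delta}) and the Azuma-Hoeffding inequality give
$|N_k-NP_k|\le BN^{1-c}$ for all $k<k_1$, except with probability
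$Be^{-N^c}$. This completes the proof of ii).

We turn to the transition iii), where mechanism (III) matters. By the symmetry
of the initial graph we may take $i\ge m+1$. The hypothesis on $\Lambda$
implies $\ell=\ln(N/i)\to\infty$. As in Ref.~\cite{bps}, we follow
$W=d(\Omega)$, whose increment is $m\xi_i+\sum_{w\in\Omega}\xi_w$. By
Eqs.~(\ref{one}), (\ref{two}) and (\ref{sums}),
\begin{align}
\E_t\Delta W&=\frac{W+mk}{2t}\,[1+O(\delta_t)],\label{Wdot}\\
\E_t\Delta n&=\Big(\frac{\beta k}{2t}+\frac{m-1}{4m}\,\frac{kW}{t^2}\Big)
[1+O(\delta_t+p)],\label{nsmall}
\end{align}
where we used $\gamma S=O(p\beta k)$.

At the birth of $i$, Eqs.~(\ref{Z}) and (\ref{one}) give $\E W^\eta\le B$.
Stop the process at birth if $W>M$, and otherwise at the first $t\ge i$ with
$\delta_t>Mt^{-c}$, where $c<1$ is as in Eq.~(\ref{delta}). Since
$\delta_t\le2m$, the probability of ever stopping tends to zero as
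$M\to\infty$, uniformly in $i$ and $p$. It suffices therefore to work at fixed
$M$. Means at time $t$ are from now on restricted to the event that the
process has not yet been stopped, and constants may depend on $M$.

Let $\Gamma_t=\prod_{s=i}^{t-1}[1+1/(2s)]$. It is of order $\sqrt{t/i}$, and
$\Gamma_t^2/t=[1+O(1/t)]\Gamma_N^2/N$ for $t\le N$. For $x_t=k/\Gamma_t$ and
$y_t=W/\Gamma_t$, Eqs.~(\ref{one}) and (\ref{Wdot}) become
\begin{equation}
\E_t\Delta x=O(t^{-1-c}x_t),\qquad
\E_t\Delta y=\frac{mx_t}{2t}+O\big(t^{-1-c}(x_t+y_t)\big).
\label{xy}
\end{equation}
Iteration gives $\E x_t\le B$ and $\E y_t\le B[1+\ln(t/i)]$. The conditional
variances of the two increments are at most $B(x_t+y_t)/(t\Gamma_t)$. The
means of these variances, and of the error terms in Eq.~(\ref{xy}), have
bounded sums over $t\ge i$. Their sums over $t\ge t_1=ie^{\sqrt\ell}$ tend to
zero. Doob's maximal inequality thus gives $\sup_tx_t=O_P(1)$ and
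$y_t=(m/2)\sum_{s=i}^{t-1}x_s/s+O_P(1)$, and furthermore
\begin{equation}
x_t=x_N+o_P(1)\quad(t_1\le t\le N),\qquad
y_t=\frac m2\,x_N\ln\frac ti+o_P(\ell)\quad(i\le t\le N),
\label{xysol}
\end{equation}
all uniformly in $t$. We also need $x_N$ to stay away from zero. In one step
the conditional mean of $1/(k-1)$ is multiplied by
$1-\pi_i/k=1-1/(2t)+O(t^{-1-c})$. Hence $\Gamma_N/(k-1)$ has a bounded mean at
time $N$, and $1/x_N=O_P(1)$.

Now sum Eq.~(\ref{nsmall}) over $i\le t<N$. The times before $t_1$ contribute
$O_P(p\Gamma_{t_1}+\ell^{3/2}/i)=o_P(\Lambda)$. For the later times we use
Eq.~(\ref{xysol}), together with $\sum_{t=i}^{N-1}\Gamma_t/(2t)=\Gamma_N-1$
and $\sum_{t=i}^{N-1}t^{-1}\ln(t/i)\sim\ell^2/2$. With $k_i$ the final degree,
the result is
\begin{equation}
\sum_{t=i}^{N-1}\E_t\Delta n=\beta k_i+\frac{m-1}{16}\,\frac{k_i^2\ell^2}{N}
+o_P(\Lambda).
\label{comp}
\end{equation}
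Because $0\le\Delta n\le m$, the conditional variances of $\Delta n$ add up to
$O_P(\Lambda)$. Stopping when their sum exceeds a large multiple of $\Lambda$
and applying Chebyshev's inequality, we see that $n_i$ differs from the left
side of Eq.~(\ref{comp}) by $O_P(\sqrt\Lambda)$. We may also replace $\ell$ by
$\ln N$, since $(\ln^2N-\ell^2)/i$ is $o(\ln^2N)/i$ for $i\le\ln^3N$ and
$o(1)$ otherwise. Finally, $x_N$ and $1/x_N$ are $O_P(1)$, so the two main
terms together are of order $\Lambda$, and $k_i\to\infty$ in probability.
Division by $k_i(k_i-1)/2$ gives Eq.~(\ref{cross}).

For the oldest nodes $k_i$ is of order $\sqrt N$. Equation~(\ref{cross}) then
shows that they reach the plateau only if $p$ is at most of order
$\ln^2N/\sqrt N$. In this regime the crossover degree of Ref.~\cite{sak} is
asymptotically exact, including its prefactor. At fixed $p>0$, by ii), no
plateau survives as $N\to\infty$, and the amplitude is governed by
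Eq.~(\ref{amp}).

\begin{table}
\caption{The mean-field amplitude $A_0$ and the bounds of Eq.~(\ref{amp}),
rounded outward.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m$ & $p$ & $A_0$ & $A_-$ & $A_+$\\
\hline
2 & $p$ & $2p$ & $2p$ & $2p$\\
3 & 1 & $8/3$ & 3.436 & 3.443\\
5 & 0.6 & 1.92 & 2.172 & 2.173\\
5 & 1 & 3.2 & 5.462 & 5.499\\
10 & 1 & 3.6 & 8.223 & 8.304\\
$\infty$ & 1 & 4 & 14 & 14
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists some values. For $m=5$ and $p=1$ we have $\kappa=0.6$,
$\mu=0.10661\ldots$, $L_-=1.92$ and $L_+=1.72$. The amplitude $5.28$ fitted in
Ref.~\cite{sak} lies within 4\% of both bounds, whereas it exceeds $A_0$ by
65\%. Secondary triangles thus account for the size of that discrepancy. A fit
over finite degrees need not equal the limit, and we have not computed the
finite-$k$ corrections.

For large $m$ the bounds merge, and the amplitude is obtained exactly. Put
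$p=1-z/m$ with fixed $z\ge0$, and let $m\to\infty$ after $k\to\infty$. Then
$m\mu\to1/2$, and
\begin{equation}
A_\pm\to\frac{2(12-5\kappa)}{(2-\kappa)(3-2\kappa)},\qquad
\kappa=2\int_0^1(1-s)e^{-zs}\,ds=\frac{2(z-1+e^{-z})}{z^2}.
\label{largem}
\end{equation}
This is a second crossover, now in $p$. Within a window $1-p\sim1/m$ the
amplitude rises from $4$ to $14$, while $A_0$ stays at $4$. At $p=1$, five out
of every seven triangles at a hub are secondary in this limit.

One question remains open. For fixed $m\ge3$ we have not shown that $kC(k)$
converges, only that all its limit points lie in $[A_-,A_+]$. The whole width
of this interval comes from the remainder $R$ in Eq.~(\ref{TR}). To evaluate
$R$ one would need the joint degree statistics of two triangles that share a
link, and then those of larger subgraphs.

To summarize, the $1/k$ law of the Holme-Kim model holds node by node, up to
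the largest degree, for every fixed $p>0$. Its mean-field amplitude is exact
only for $m=2$. For all other $m$ triangles reproduce themselves, and
Eq.~(\ref{amp}) gives the larger amplitude that results, with a proven
relative error below 2\% that vanishes as $p\to0$ or $m\to\infty$.

\end{document}
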